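\documentclass[a4paper,11pt,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\can}{can}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\newcommand{\is}[2]{\langle {#1}\,\vert\,{#2}\rangle}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
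\newcommand{\St}{\mathfrak{S}}
\newcommand{\hor}{\mathsf{h}}
\newcommand{\crit}{\mathsf{c}}
\newcommand{\setm}{\setminus}
\newcommand{\dnu}{\widetilde{\nu}}

\title{The optimal hierarchy in relative Picard-Lefschetz theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Berghoff and Panzer proved a Picard-Lefschetz formula for the groups $H_d(Y_t\setm A_t,B_t\setm A_t)$ at simple pinches, and gave a sufficient condition, the hierarchy principle, for an iterated variation to vanish. We extend the formula to all isolated critical points and, with two auxiliary hyperplanes, to arbitrary critical sets of projective families.

We then determine the optimal hierarchy. An iterated variation of any length is zero unless the strata of $A\cup B$ contain a descending chain that alternates between horizontal and critical strata. Conversely, every projective family has a double cover with the same strata on which every such chain gives a non-zero iterated variation. For Feynman graphs with independent masses in irrational dimension no cover is needed, and Euler characteristics decide exactly which iterated variations vanish.
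\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Monodromy}
Let $\pi\colon Y\to T$ be a proper holomorphic surjection between connected complex manifolds of dimensions $n+q$ and $q$. Let $A=\bigcup_j A_j$ and $B=\bigcup_k B_k$ be finite unions of smooth hypersurfaces such that $A\cup B$ is transverse, that is, has simple normal crossings. Integrals with poles on $A$ and boundary in $B$ are governed by the groups
\[
 H_d(Y\setm A,B)_t=H_d(Y_t\setm A_t,B_t\setm A_t;\ZZ),
\]
where the subscript $t$ denotes the fibre. They form a local system outside the Landau variety $L\subset T$.

Let $\ell$ be a component of $L$ of codimension one. A \emph{simple loop} $\gamma$ around $\ell$ is a conjugate of the boundary of a small disc transverse to $\ell$. Any two are conjugate \cite[Appendix D]{BP}. We study two questions about the \emph{variation} $\Var_\gamma=\gamma_*-\mathrm{id}$:
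\begin{enumerate}
\item[\textbf{(V)}] How is $\Var_\gamma$ expressed through vanishing cycles?
\item[\textbf{(H)}] For which $\ell_1,\ldots,\ell_r$ is $\Var_{\gamma_r}\cdots\Var_{\gamma_1}=0$ for all simple loops $\gamma_i$ around $\ell_i$?
\end{enumerate}
Unlike \cite{BP}, we do not require $\pi$ to be a submersion. Transversality then costs nothing for algebraic families with $Y\setm(A\cup B)$ smooth and dense. One passes to a log resolution and replaces $A$ by its preimage and $B$ by the remaining components, which does not change the groups.

\subsection{Picard-Lefschetz theory}
Write $A^J=\bigcap_{j\in J}A_j$ and $A_J=\bigcup_{j\in J}A_j$, and likewise for $B$. Building on \cite{FFLP,Pham}, Berghoff and Panzer \cite[\S3]{BP} answered \textbf{(V)} for \emph{simple pinches}. These are the isolated critical points that cease to be critical when any hypersurface through them is deleted. A linear or quadratic simple pinch on $A^J\cap B^K$ contributes $\pm\is{\dnu}{\sigma}\,\nu$ to the variation of $\sigma$. The essential feature is that the two cycles have \emph{type} $(J,K)$: $\nu$ is an iterated Leray tube around $A^J$ with boundary in $B_K$, and $\dnu$ is a tube around $B^K$ with boundary in $A_J$.

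Our first result (Theorem~\ref{thm:PL}) removes the restriction to simple pinches. It is a formula over $\ZZ$,
\begin{equation}\label{eq:PL}
 \Var_\gamma\sigma=(-1)^{(n+1)(n+2)/2}\sum_{\tau=(J,K)}\ \sum_{i=1}^{\mu_\tau}\is{\dnu_{\tau,i}}{\sigma}\cdot\nu_{\tau,i},
\end{equation}
with vanishing cycles of type $\tau$ that lie near the critical set. Their number $\mu_\tau$ is the jump of an Euler characteristic.
\begin{itemize}
\item For isolated critical points, simple or not, \eqref{eq:PL} holds as it stands. For a single hypersurface these are the boundary singularities of \cite{Arnold}.
\item For an arbitrary critical set of a projective family, \eqref{eq:PL} holds once a general hyperplane is added to each of $A$ and $B$, and left out of the types. Without the hyperplanes it can fail (Example~\ref{eg:frame}). The enlarged arrangements determine the original variation in all degrees (Corollary~\ref{cor:cech}).
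\end{itemize}

\subsection{Hierarchy principle}
Call a connected component of some $A^J\cap B^K$ a \emph{stratum}. Order the strata so that one descends by entering a hypersurface $A_j$ or by leaving a hypersurface $B_k$. A stratum is \emph{horizontal} if it maps onto $T$. We call $(\ell_1,\ldots,\ell_r)$ \emph{admissible} if there is a chain of strata
\begin{equation}\label{eq:chain}
 S_0\geq Z_1\geq S_1\geq Z_2\geq\cdots\geq Z_r\geq S_r
\end{equation}
with every $S_i$ horizontal and every $Z_i$ critical over $\ell_i$. Our answer to \textbf{(H)} has two halves.
\begin{itemize}
\item If the sequence is not admissible, the iterated variation is zero (Theorem~\ref{thm:hierarchy}). No assumption on the critical sets is made.
\item For a projective family, the double cover branched along a variable quartic has the same ordered set of strata, with the same horizontal and critical members. On this cover \emph{every} admissible sequence has a non-zero iterated variation (Theorem~\ref{thm:converse}).
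\end{itemize}
So no criterion in terms of the strata, their order and their critical values can be stronger than \eqref{eq:chain}, for any projective family.

Hierarchies of this kind go back to \cite{Boyling,LOP}. The general criterion of \cite[\S4.4]{BP} concerns two variations and assigns one type to a whole connected critical set. It follows from \eqref{eq:chain}, as do the special rules for linear pinches; see \S\ref{ss:compare}.

\subsection{Feynman integrals}
The \emph{genealogical constraints} of \cite{HLMP} test the hierarchy by means of Euler characteristics. The recent works \cite{Tools,CLMP} count critical points sector by sector. They also find discontinuities that cannot be repeated because their sector has no critical points in generic kinematics; this is the role of the $S_i$ in \eqref{eq:chain}. These methods give sufficient conditions for vanishing, and are subject to caveats about degenerate critical points. For generic exponents and no boundary, the singular locus itself is known to be detected by Euler characteristics; see \cite{MH}.

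In Theorem~\ref{thm:feynman} we prove an Euler characteristic test for every graph and all masses. If the internal masses are independent and the dimension is irrational, we obtain a condition that is necessary and sufficient, for arbitrary external kinematics.

\subsection{Methods and limitations}
We use perverse sheaves \cite{BBD,KS}. Concentrating cohomology in one degree with general hyperplanes is an idea of Beilinson \cite{Beilinson}; see also \cite{Nori}. Our converse rests on the Radon and Fourier transforms of Brylinski \cite{Brylinski}. Twisting by a root of a variable polynomial to force large monodromy is a technique of Katz \cite{Katz}.

The cycles in \eqref{eq:PL} are constructed as homology classes, without the explicit cells that \cite{BP} provides at simple pinches. The converse fails in general without the cover (Example~\ref{eg:conic}). For Feynman graphs with zero or equal masses we prove only the vanishing half. All our statements concern homology, so a particular integral may satisfy further relations.

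\subsection{Outline of the paper}
Section~\ref{sec:strata} filters the sheaf that computes relative homology. We prove \eqref{eq:PL} in Section~\ref{sec:PL}, and the hierarchy and its converse in Section~\ref{sec:hierarchy}. Section~\ref{sec:feynman} treats Feynman graphs. The appendix contains a positivity lemma.

\subsection{Two examples}

\subsubsection{The massless triangle}
In \cite[\S6.2]{BP}, $A$ has two components, and $L$ consists of $\ell_i=\{p_i^2=0\}$, $i=1,2,3$, and a second type singularity $\ell_\delta$. The general criterion of \cite{BP} gives no constraint here, and $\Var_{\ell_i}\Var_{\ell_\delta}=0$ is proved there by inspecting the cycles. In our terms, the only stratum critical over $\ell_\delta$ is $A_1\cap A_2$. It is minimal, and it is not critical over $\ell_i$. Hence $(\ell_\delta,\ell_i)$ is not admissible.

\subsubsection{The vacuum sunrise}
Let $\cU=x_1x_2+x_1x_3+x_2x_3$ and $\cF=\cU\sum_e m_e^2x_e$. The complement of $\{\cF=0\}$ in $\PP^2$ has Euler characteristic $1$, also when one mass vanishes. Its intersection with $\{x_e=0\}$ has Euler characteristic $-1$, which jumps when one of the \emph{other} two masses vanishes. By Theorem~\ref{thm:feynman}, in irrational dimension any two of the singularities $m_e^2=0$ can follow each other, but an iterated variation involving all three is zero. So the hierarchy is not determined by pairs.

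\section{Stratified maps and their sheaves}\label{sec:strata}

\subsection{Strata}
\begin{defn}
A \textbf{stratum} of \textbf{type} $(J,K)$ is a connected component of $A^J\cap B^K$. We draw an arrow $S\to S'$ between distinct strata if $S'$ is a component of some $S\cap A_j$, or if $S$ is a component of some $S'\cap B_k$. We write $S\geq S'$ if a path of arrows, possibly empty, leads from $S$ to $S'$.
\end{defn}
Our strata are thus closed submanifolds, and $Y$ is one of them. We assume that the set $\St$ of strata is finite, as it is for algebraic families. Each arrow enlarges $J$ or shrinks $K$, so $\geq$ is a partial order. A subset $U\subseteq\St$ is a \emph{down-set} if $S\in U$ and $S\geq S'$ imply $S'\in U$.

The critical values of $\pi|_S$ form a nowhere dense analytic set $L_S$, and the Landau variety is $L=\bigcup_S L_S$. We call $S$ \textbf{horizontal} if $\pi(S)=T$, and \textbf{critical over $\ell$} if $\ell\subseteq L_S$. A family is \textbf{projective} if it is algebraic and $Y$ is closed in $\PP^N\times T$, with $\pi$ the projection.

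\subsection{The sheaf of a pair}
The coefficient ring $\Bbbk$ is $\ZZ$ or a field. Let $Z$ be a stratum or an intersection of some of our hypersurfaces, and let $A'\subseteq A$ and $B'\subseteq B$ be unions of others. With the inclusions $b\colon Z\setm(A'\cup B')\to Z\setm A'$ and $a\colon Z\setm A'\to Y$, put
\[
 F(Z;A',B')=a_!\,Rb_*\Bbbk[\dim Z],\qquad F=F(Y;A,B),\qquad P_S=\Bbbk_S[\dim S].
\]
Locally, $F(Z;A',B')$ is an exterior product of complexes on discs. Hence the two extensions can be made in either order, and Verdier duality exchanges $A'$ and $B'$. For $t\notin L$, Poincar\'e duality gives
\begin{equation}\label{eq:homology}
 H_d(Z\setm A',B')_t=H^{\dim Z-2q-d}\big(Y_t,F(Z;A',B')\big).
\end{equation}
A further hypersurface $A_j$ or $B_k$ gives a distinguished triangle
\begin{equation}\label{eq:triangles}
\begin{gathered}
 F(Z\cap A_j;A',B')\to F(Z;A'\cup A_j,B')\to F(Z;A',B'),\\
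 F(Z;A',B')\to F(Z;A',B'\cup B_k)\to F(Z\cap B_k;A',B').
\end{gathered}
\end{equation}
Under \eqref{eq:homology} these induce the residue and boundary sequences of \cite[Appendix B]{BP}. Up to sign, the first map of the first triangle is the Leray coboundary $\delta_j$, and the second map of the second is the partial boundary $\partial_k$.

We say that a perverse sheaf is \emph{built from} $U\subseteq\St$ if it has a filtration whose graded pieces are the $P_S$, $S\in U$, each taken once. The following statement does not involve $\pi$.

\begin{prop}\label{prop:filtration}
The complex $F$ is perverse. For every down-set $U$ it has a unique perverse subsheaf $F_U$ built from $U$ such that $F/F_U$ is built from $\St\setm U$. Moreover:
\begin{enumerate}
\item If $U'\subseteq U$, then $F_{U'}\subseteq F_U$ and the quotient is built from $U\setm U'$.
\item For any down-sets $U,U'$, the map $F_U/F_{U\cap U'}\to F_{U\cup U'}/F_{U'}$ is an isomorphism.
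\item Over a field, every perverse subsheaf of $F$ is one of the $F_U$.
\end{enumerate}
\end{prop}
\begin{proof}
In both triangles \eqref{eq:triangles}, the strata of the first term form a down-set among those of the middle term. By induction on the number of hypersurfaces, $F$ is perverse and has a filtration that lists the $P_S$, from the bottom, along some linear extension of the order.

If $S$ and $S'$ lie on the hypersurfaces indexed by $I$ and $I'$, then $S\cap S'$ is a submanifold of codimension $|I\setm I'|$ in $S'$. Therefore
\[
 \Hom(P_S,P_{S'}[m])=H^{m-|I\setm I'|-|I'\setm I|}(S\cap S';\Bbbk).
\]
Distinct strata with $I=I'$ are disjoint. Strata that meet, and whose index sets differ by one element, are joined by an arrow. So $\Hom(P_S,P_{S'})=0$ for $S\neq S'$, and $\mathrm{Ext}^1(P_S,P_{S'})=0$ if $S$ and $S'$ are incomparable.

We may thus exchange adjacent incomparable pieces of the filtration. Such exchanges connect any two linear extensions, so all of them occur. This gives the existence of $F_U$, and the vanishing of $\Hom$ gives its uniqueness. For (1), list $U'$ first and $U\setm U'$ next. For (2), no member of $U\setm U'$ is comparable to one of $U'\setm U$. Hence $F_{U'}/F_{U\cap U'}$ has a complement in $F_{U\cup U'}/F_{U\cap U'}$, and by uniqueness this complement is $F_U/F_{U\cap U'}$.

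Over a field the $P_S$ are simple and pairwise non-isomorphic. Let $G\subseteq F$ have the composition factors $P_S$, $S\in U$. Suppose that $S\to S'$ with $S\in U$ and $S'\notin U$. According to the kind of arrow, put $G_0=F(S;A_j,\varnothing)$ or $G_0=F(S';\varnothing,B_k)$. By \eqref{eq:triangles} this is a subquotient of $F$. Near a point of $S\cap S'$, the subobject of $G_0$ induced by $G$ splits the sequence $0\to P_{S'}\to G_0\to P_S\to0$. This is impossible, since at that point $G_0$ has zero stalk or zero costalk, and $P_S$ has neither. So $U$ is a down-set. The map $G\to F/F_U$ is zero for lack of common composition factors, and comparing lengths gives $G=F_U$.
\end{proof}

\subsection{Vanishing cycles}
Let $\ell\subset T$ be an irreducible hypersurface with local equation $g$. The \emph{jump} of a constructible function on $\ell$ is its generic value on $T$ minus its generic value on $\ell$. Choose a generic $t_c\in\ell$ and a small polydisc $\Delta$ around it, so that the finitely many complexes $M$ that we consider are locally constant on $\Delta\cap\ell$ and on $\Delta\setm\ell$. Let $\gamma$ be the small loop in $\Delta\setm\ell$ based at $t$. Put
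\[
 \Psi^i(M)=\mathcal H^{i-q}(M)_t,\qquad \Phi^i(M)=\mathcal H^{i-q+1}(\phi_gM)_{t_c},
\]
where the vanishing cycle functor $\phi$ is normalized to preserve perversity. For a complex $G$ on $Y$ we write $\Psi^i(G)=\Psi^i(R\pi_*G)$, and similarly for $\Phi^i$. Thus $\Psi^{n-d}(F)=H_d(Y\setm A,B)_t$. We use the following standard facts \cite{BBD,Dimca,KS}.
\begin{enumerate}
\item[(F1)] There are natural maps $\can\colon\Psi^i\to\Phi^i$ and $\var\colon\Phi^i\to\Psi^i$ with $\var\circ\can=\Var_\gamma$. The image of $\var$ is the kernel of the Gysin map $\Psi^i(M)\to H_c^{i+q}(\Delta,M)$.
\item[(F2)] $\Phi^\bullet(M)=0$ if and only if $M$ is locally constant on $\Delta$. The Euler characteristic of $\Phi^\bullet(M)$ is the jump of $(-1)^q\chi(M_t)$. The functor $\phi$ commutes with proper direct images.
\item[(F3)] Over a field, if $M$ or just $\phi_gM$ is perverse, then $\Phi^i(M)=0$ for $i\neq0$. If $M$ is the intermediate extension of a local system, then $\dim\Phi^0(M)$ is the rank of $\Var_\gamma$.
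\item[(F4)] (Artin vanishing) Over a field, for an affine morphism $f$, the functor $Rf_*$ is right t-exact and $Rf_!$ is left t-exact.
\end{enumerate}

\section{Picard-Lefschetz theory}\label{sec:PL}

In this section the coefficients are $\ZZ$, and $\ell$ is a component of $L$.

\subsection{Localization}
Let $\Sigma\subseteq Y_{t_c}$ be the set of points that are critical for some $\pi|_S$. Take a smooth function $\rho\geq0$ on $Y$ with zero set $\Sigma$. By Sard's theorem, there are arbitrarily small $\epsilon>0$ that are regular values of $\rho$ on all the manifolds $S_{t_c}\setm\Sigma$. Put $W=\{\rho<\epsilon\}$. After shrinking $\Delta$, the map $\pi$ is submersive over $\Delta$ on all $S\setm W$ and $S\cap\partial W$. By Thom's isotopy lemma, the part of the family outside $W$ is then trivial over $\Delta$.

For $G=F(Z;A',B')$, let $G_W$ and $G_{\overline W}$ be the restrictions of $G$, extended by zero. By (F2), the maps $G_W\to G\to G_{\overline W}$ induce
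\begin{equation}\label{eq:localize}
 \Phi^\bullet(G_W)\cong\Phi^\bullet(G)\cong\Phi^\bullet(G_{\overline W}).
\end{equation}
As in \eqref{eq:homology}, the groups $\Psi^\bullet(G_W)$ and $\Psi^\bullet(G_{\overline W})$ are the homology groups of the pairs $(W\cap Z\setm A',B')_t$ and $(\overline W\cap Z\setm A',\partial W\cup B')_t$.

\subsection{Picard-Lefschetz theorem}
\begin{defn}
A \textbf{frame} for $\ell$ is a pair of subarrangements $A^\circ\subseteq A$, $B^\circ\subseteq B$ such that either
\begin{enumerate}
\item[(a)] $A^\circ=B^\circ=\varnothing$ and $\Sigma$ is finite, or
\item[(b)] the family is algebraic, and $Y\setm A^\circ$ and $Y\setm B^\circ$ are affine over $T$.
\end{enumerate}
\end{defn}
In case (b) the set $\Sigma$ is arbitrary. Fix a frame, and let $\tau=(J,K)$ range over the types that contain no index of the frame. Put
\[
 X^\tau=A^J\cap B^K\setm(A^\circ\cup B^\circ),\qquad
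 \mu_\tau=(-1)^{n-|J|-|K|}\big(\chi(X^\tau_t)-\chi(X^\tau_{t_c})\big).
\]
In case (a), $\mu_\tau$ is the sum of the Milnor numbers of $X^\tau_{t_c}$, or the number of its points if $|J|+|K|=n+1$. We write $J^c$ and $K^c$ for the complements in the full index sets of $A$ and $B$, and $\delta_J$, $\partial_K$ for iterated (co)boundaries.

\begin{thm}\label{thm:PL}
Given a frame, $\Var_\gamma$ is zero in all degrees $d\neq n$. The numbers $\mu_\tau$ are non-negative, and for $1\leq i\leq\mu_\tau$ there are classes
\begin{align*}
 \alpha_{\tau,i}&\in H_{n-|J|}(W\cap A^J\setm A_{J^c},\,B_K\cup B^\circ)_t,\\
 \beta_{\tau,i}&\in H_{n-|K|}(W\cap B^K\setm B_{K^c},\,A_J\cup A^\circ)_t
\end{align*}
such that \eqref{eq:PL} holds for all $\sigma\in H_n(Y\setm A,B)_t$, with $\nu_{\tau,i}=\delta_J\alpha_{\tau,i}$ and $\dnu_{\tau,i}=\delta_K\beta_{\tau,i}$. The $\nu_{\tau,i}$ generate the group of vanishing cycles
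\[
 \ker\Big(H_n(W\setm A,B)_t\to H_n\big(W\cap\pi^{-1}(\Delta)\setm A,B\big)\Big).
\]
\end{thm}
For a single linear or quadratic simple pinch the sum has one term, as in \cite[\S3.6]{BP}. The frame enters the proof only through the following lemma.

\begin{lem}\label{lem:concentration}
Let $G_\tau=F(A^J\cap B^K;A^\circ,B^\circ)$. Then $\Phi^i(G_\tau)=0$ for $i\neq0$, and $\Phi^0(G_\tau)$ is free of rank $\mu_\tau$. In case (b), also $\Psi^i(G_\tau)=0$ for $i\neq0$.
\end{lem}
\begin{proof}
The groups are finitely generated. By universal coefficients, vanishing and freeness follow once we prove the vanishing over every field.

In case (a), $G_\tau$ is the shifted constant sheaf on a manifold. The perverse sheaf $\phi_{g\pi}G_\tau$ is supported on critical points of $\pi$ on this manifold, so its support is finite over a neighbourhood of $t_c$. Its direct image $\phi_gR\pi_*G_\tau$ is therefore perverse there, and (F3) applies.

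In case (b), $G_\tau$ is the extension by zero of its restriction to $Y\setm A^\circ$. It is also the derived direct image of its restriction to $Y\setm B^\circ$. By (F4), $R\pi_*G_\tau$ is perverse, which gives both vanishing statements.

Finally, the stalks of $G_\tau$ have Euler characteristic $(-1)^{n+q-|J|-|K|}$ on $X^\tau$ and zero elsewhere. So (F2) gives the rank.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:PL}]
Order the types by $(J',K')\leq(J,K)$ if $J'\supseteq J$ and $K'\subseteq K$. Let $U$ be a down-set of types. The strata whose type lies in $U$, after deleting the indices of the frame, form a down-set. We denote the associated subsheaf again by $F_U$. The triangles \eqref{eq:triangles} and the uniqueness in Proposition~\ref{prop:filtration} identify
\begin{gather*}
 F_{\leq\tau}=F(A^J;A_{J^c},B_K\cup B^\circ),\qquad F_{\leq\tau}/F_{<\tau}=G_\tau,\\
 F^{\geq\tau}:=F/F_{\ngeq\tau}=F(B^K;A_J\cup A^\circ,B_{K^c}).
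\end{gather*}
If $\tau$ is maximal in $U$, then $F_{\leq\tau}\to F_U$ induces $G_\tau\cong F_U/F_{U\setm\{\tau\}}$ by Proposition~\ref{prop:filtration}(2). By Lemma~\ref{lem:concentration}, all $\Phi^\bullet(F_U/F_{U'})$ are thus concentrated in degree zero. In particular $\Var_\gamma=0$ for $d\neq n$ by (F1), and the $\Phi^0(F_U)$ are subgroups of $\Phi^0(F)$.

Lift a basis of $\Phi^0(G_\tau)$ to elements $\theta_{\tau,i}\in\Phi^0(F_{\leq\tau})$. By induction on $U$, the $\theta_{\tau,i}$ with $\tau\in U$ form a basis of $\Phi^0(F_U)$. Let $\theta^*_{\tau,i}$ be the coordinates on $\Phi^0(F)$ in this basis. Then
\begin{equation}\label{eq:expand}
 \Var_\gamma\sigma=\sum_{\tau,i}\theta^*_{\tau,i}(\can\sigma)\cdot\var\theta_{\tau,i}.
\end{equation}

By \eqref{eq:localize} we may regard $\theta_{\tau,i}$ as an element of $\Phi^0((F_{\leq\tau})_W)$. Its image under $\var$ lies in $\Psi^0((F_{\leq\tau})_W)$, which is the first group in the theorem. The inclusion $F_{\leq\tau}\to F$ induces $\pm\delta_J$. By naturality, $\var\theta_{\tau,i}=\delta_J\alpha_{\tau,i}$ for a class $\alpha_{\tau,i}$ in that group. These classes generate the image of $\var$ for $F_W$, so (F1) gives the last assertion.

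The functional $\theta^*_{\tau,i}$ vanishes on $\Phi^0(F_{\ngeq\tau})$, so it descends to $\Phi^0(F^{\geq\tau})$. By \eqref{eq:localize} and the naturality of $\can$, the number $\theta^*_{\tau,i}(\can\sigma)$ is obtained by applying a $\ZZ$-linear functional to the image of $\sigma$ in
\[
 \Psi^0\big((F^{\geq\tau})_{\overline W}\big)=H_{n-|K|}\big(\overline W\cap B^K\setm(A_J\cup A^\circ),\,\partial W\cup B_{K^c}\big)_t.
\]
This image is represented by $\pm\partial_K\sigma$. By Verdier duality and universal coefficients, every functional on this group is the intersection number with a class $\beta$ in the second group of the theorem. Finally, $\is{\beta}{\partial_K\sigma}=\pm\is{\delta_K\beta}{\sigma}$ by \cite[Appendix C]{BP}. Choosing the sign of $\beta$ turns \eqref{eq:expand} into \eqref{eq:PL}.
\end{proof}

\subsection{Arbitrary critical sets}
The empty frame cannot be used in general.

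\begin{eg}\label{eg:frame}
On $Y=\PP^1\times\PP^1\times\CC$ with coordinates $(x,y,t)$, let $A=\{x=t,\infty\}$ and $B=\{x=0,1\}\cup\{y=0,1\}$. Then
\[
 H_2(Y\setm A,B)_t=H_1(\CC\setm\{t\},\{0,1\})\otimes H_1(\PP^1,\{0,1\}).
\]
The variation at $t=0$ is that of the logarithm, and is not zero. But if $B^K\neq\varnothing$, then $B_K$ omits $\{y=0\}$ or $\{y=1\}$. Since $H_1(\PP^1,\mathrm{point})=0$, every class with boundary in such a $B_K$ is zero.
\end{eg}

Every projective family, however, can be framed. Choose general hyperplanes $E_0,\ldots,E_N$ and $E'_0,\ldots,E'_N$ in $\PP^N$. For non-empty $I,I'\subseteq\{0,\ldots,N\}$, the arrangement $(A\cup E_I,B\cup E'_{I'})$ on $Y$ is transverse by Bertini's theorem, and $(E_I,E'_{I'})$ is a frame for it. In particular, suppose that a chain $\sigma$ misses $E_0$. Then the case $I=I'=\{0\}$ expresses the discontinuity of $\int_\sigma\omega$ through the integrals $\int_{\nu_{\tau,i}}\omega$, for every holomorphic $n$-form $\omega$ on $Y\setm A$. The general case is as follows.

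\begin{cor}\label{cor:cech}
For every projective family, the groups
\[
 C_d=\bigoplus_{|I|-|I'|=d-n}H_n\big(Y\setm(A\cup E_I),B\cup E'_{I'}\big)_t
\]
form a complex of monodromy representations with homology $H_d(Y\setm A,B)_t$. Formula \eqref{eq:PL} holds on every summand, for every $\ell$.
\end{cor}
\begin{proof}
The sets $Y\setm E_i$ cover $Y$, and so do the sets $Y\setm E_i'$. Take the \v Cech resolution of $F$ by extensions by zero for the first cover, and by derived direct images for the second. The result has the terms $F(Y;A\cup E_I,B\cup E'_{I'})$, placed in degree $|I'|-|I|$. By Lemma~\ref{lem:concentration}, each term has $\Psi^\bullet$ in degree zero only. So the spectral sequence for $\Psi^\bullet(F)$ has a single row, which is $C_\bullet$.
\end{proof}

\section{The hierarchy principle}\label{sec:hierarchy}

\subsection{Vanishing of iterated variations}
For a down-set $U$, let $\hor U$ be the down-set generated by the horizontal members of $U$. Let $\crit_\ell U$ be the down-set generated by the members that are critical over $\ell$. Then $(\ell_1,\ldots,\ell_r)$ is admissible in the sense of \eqref{eq:chain} exactly when
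\begin{equation}\label{eq:word}
 \hor\,\crit_{\ell_r}\hor\cdots\hor\,\crit_{\ell_1}\hor\,\St\neq\varnothing.
\end{equation}

\begin{thm}\label{thm:hierarchy}
If $(\ell_1,\ldots,\ell_r)$ is not admissible, then $\Var_{\gamma_r}\cdots\Var_{\gamma_1}=0$ on $H_d(Y\setm A,B)_t$, for all $d$ and all simple loops $\gamma_i$ around $\ell_i$.
\end{thm}
\begin{proof}
By Ehresmann's theorem, $R\pi_*P_S$ is locally constant outside $L_S$. It is zero outside $L$ unless $S$ is horizontal. For down-sets $U'\subseteq U$ we thus have an exact sequence of representations of $\pi_1(T\setm L,t)$,
\[
 \Psi^{n-d}(F_{U'})\to\Psi^{n-d}(F_U)\to\Psi^{n-d}(F_U/F_{U'}).
\]
For $U'=\hor U$ the last term is zero. For $U'=\crit_\ell U$, the complex $R\pi_*(F_U/F_{U'})$ is locally constant near a generic point of $\ell$. Then every simple loop $\gamma$ around $\ell$ acts trivially on the last term. So the images $H_U$ of $\Psi^{n-d}(F_U)$ in $H_d(Y\setm A,B)_t$ satisfy
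\begin{equation}\label{eq:step}
 H_U=H_{\hor U}\qquad\text{and}\qquad\Var_\gamma H_U\subseteq H_{\crit_\ell U}.
\end{equation}
Iterate from $U=\St$ and use \eqref{eq:word}.
\end{proof}

\subsection{A hierarchy on critical points}\label{ss:compare}
For a critical point $p$, let $(J_p,K_p)$ index the hypersurfaces through $p$. Let $(J_p^{\mathsf s},K_p^{\mathsf s})$ index those whose deletion makes $p$ non-critical.

\begin{cor}
If $\Var_{\gamma_r}\cdots\Var_{\gamma_1}\neq0$, there are critical points $p_i$ over generic points of $\ell_i$ with $J^{\mathsf s}_{p_a}\subseteq J_{p_b}$ and $K^{\mathsf s}_{p_b}\subseteq K_{p_a}$ for all $a<b$.
\end{cor}
\begin{proof}
Take a chain \eqref{eq:chain} and a critical point $p_i$ of $\pi|_{Z_i}$ over a generic point of $\ell_i$. The type $(J,K)$ of $Z_i$ satisfies $J^{\mathsf s}_{p_i}\subseteq J\subseteq J_{p_i}$ and $K^{\mathsf s}_{p_i}\subseteq K\subseteq K_{p_i}$. Along the chain, $J$ grows and $K$ shrinks.
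\end{proof}

The criterion of \cite[\S4.4]{BP} for Landau components is the case $r=2$, with points replaced by connected critical sets. The type of such a set is the union of the types of its points, and its simple type is the intersection of their simple types. That criterion is therefore weaker.

A stratum of codimension $n+1$ is never horizontal. If $J=\varnothing$ it has no horizontal stratum above it, and if $K=\varnothing$ it has none below it. So pure linear pinches have zero variation. Likewise, to descend from such a stratum to a horizontal one, $K$ must shrink. To descend to it from a horizontal one, $J$ must grow. These are the strict inclusions of \cite[\S4.2]{BP}. The parity rule for quadratic pinches given there uses the same loop twice, and is not a relation of the kind \textbf{(H)}.

\begin{eg}\label{eg:conic}
Let $Y=\PP^2\times\CC$, $A=\{xy=tz^2\}$ and $B=\varnothing$. The stratum $A$ is horizontal and critical over $t=0$. Yet the variation is zero, since the complement of a smooth conic has the homology of $\mathbb{RP}^2$. So admissibility does not force a non-zero variation in the given family.
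\end{eg}

\subsection{Saturated functors}
From now on all spaces are algebraic and all sheaves have complex coefficients. We consider exact functors $\cE$ from the abelian category generated by the subquotients of $F$ to perverse sheaves on a smooth connected variety $T'$. Here $Y$ need not be proper over anything.

\begin{defn}
$\cE$ is \textbf{saturated} if every perverse subsheaf of $\cE(G)$ has the form $\cE(G')$ with $G'\subseteq G$.
\end{defn}
Put $H(G)=\Psi^0(\cE G)$ and $\rk_S=\dim H(P_S)$. For an irreducible hypersurface $\ell\subset T'$, put $\mu_S(\ell)=\dim\Phi^0(\cE P_S)$. Loops are taken in a Zariski open set on which all $\cE P_S$ are locally constant.

\begin{lem}\label{lem:saturated}
Let $\cE$ be saturated.
\begin{enumerate}
\item There are simple loops $\gamma_i$ around $\ell_i$ with $\Var_{\gamma_r}\cdots\Var_{\gamma_1}\neq0$ on $H(F)$ if and only if there is a chain \eqref{eq:chain} with all $\rk_{S_i}>0$ and all $\mu_{Z_i}(\ell_i)>0$.
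\item The variation around $\ell$ has rank $\sum_S\mu_S(\ell)$, where $S$ runs over the strata with $S_0\geq S\geq S_1$ for some $S_0,S_1$ with $\rk_{S_0},\rk_{S_1}>0$.
\end{enumerate}
\end{lem}
\begin{proof}
In this proof, define $\hor$ and $\crit_\ell$ by the conditions $\rk_S>0$ and $\mu_S(\ell)>0$. By iteration, (1) follows from
\begin{equation}\label{eq:span}
 \sum_\gamma\Var_\gamma H(F_U)=H(F_{\crit_\ell\hor U}),
\end{equation}
where $\gamma$ runs over all simple loops around $\ell$. As in \eqref{eq:step}, we may assume $U=\hor U$, and the left side $H'$ is contained in the right side.

The space $H'$ is invariant under monodromy. Consider the largest perverse subsheaf of $\cE F_U$ with generic stalk $H'$. By saturation and Proposition~\ref{prop:filtration}(3), it equals $\cE F_{U'}$ for a down-set $U'\subseteq U$. By maximality, $M=\cE(F_U/F_{U'})$ has no non-zero subobject of generic rank zero. A quotient of $M$ of generic rank zero has the form $\cE(F_U/F_{U''})$ with $U''\supseteq\hor U=U$, so it vanishes too. Hence $M$ is the intermediate extension of the local system $H(F_U)/H'$. This local system has zero variation around $\ell$, so $\Phi^0(M)=0$ by (F3). As $\Phi^0$ is exact, $\mu_S(\ell)=0$ for all $S\in U\setm U'$. Thus $U'\supseteq\crit_\ell U$, which proves \eqref{eq:span}.

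For (2), let $U=\hor\St$, and let $U'\subseteq U$ be the largest down-set on which $\rk_S=0$. Then $M=\cE(F_U/F_{U'})$ has generic stalk $H(F)$. As before, it has no non-zero quotient of generic rank zero. A subobject of generic rank zero is $\cE(F_{U''}/F_{U'})$ with $\rk_S=0$ on $U''$, so $U''=U'$. Thus $M$ is an intermediate extension, and (F3) gives the rank $\sum_{S\in U\setm U'}\mu_S(\ell)$.
\end{proof}

\subsection{Radon transforms}
Let $V$ be a vector space of dimension $v$ and $T_0$ a smooth connected variety. Suppose that $Y=\Gamma/\CC^*$, where $\Gamma\subseteq(V^*\setm0)\times T_0$ is locally closed and invariant under scaling. Write $\varrho\colon\Gamma\to Y$ for the quotient map and $\iota\colon\Gamma\to V^*\times T_0$ for the inclusion. Let $p$ and $f$ be the projections of
\[
 \Xi=\{(\xi,t,s)\in\Gamma\times V\colon\xi(s)=1\}
\]
to $\Gamma$ and to $T_0\times V$.

\begin{prop}\label{prop:radon}
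Let $\cN$ be a rank one local system on $\Gamma$ that is non-trivial on the $\CC^*$-orbits. Assume that $\iota_!(\varrho^*P_S\otimes\cN)\to R\iota_*(\varrho^*P_S\otimes\cN)$ is an isomorphism for every $S$. Then
\[
 \cE(G)=Rf_!\,p^*(\varrho^*G\otimes\cN)[v]
\]
is an exact and saturated functor to perverse sheaves on $T_0\times V$.
\end{prop}
\begin{proof}
We write $\cE$ as a composition of three functors. Each is exact, and each is saturated in the sense that all subobjects of an image come from subobjects.

The first is $G\mapsto\varrho^*G\otimes\cN[1]$. Shifted pullback along a smooth surjection with connected fibres is exact and fully faithful, and its image is closed under subobjects \cite[4.2.5, 4.2.6.2]{BBD}.

The second is $\iota_!$. By the hypothesis and the five lemma, it agrees with $R\iota_*$ on the sheaves at hand. So it is exact and equals the intermediate extension, and in particular it preserves simple objects. A subobject $M'$ of an image therefore has composition factors whose stalks vanish outside $\Gamma$. Hence $M'=\iota_!\iota^*M'$.

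The third is the Fourier-Sato transform $M\mapsto M^\wedge[v]$. It is an equivalence between the categories of conic perverse sheaves on $V^*\times T_0$ and on $T_0\times V$; see \cite[3.7.9, 10.3.18]{KS} and \cite{Brylinski}. Perverse subsheaves of conic perverse sheaves are conic, so this functor is saturated too.

It remains to compute $M^\wedge$ for $M=\iota_!(\varrho^*G\otimes\cN)[1]$. With a suitable sign convention, $M^\wedge$ is the direct image with proper supports of the pullback of $M$ to $\{\operatorname{Re}\xi(s)\geq0\}\subseteq\Gamma\times V$. The part $\{\xi(s)=0\}$ contributes nothing, because it is fibred by orbits, on which $\cN$ has no cohomology. Scaling identifies the rest with $\mathbb H\times\Xi$, where $\mathbb H=\{\operatorname{Re}z\geq0\}\setm\{0\}$. As $\mathbb H$ is contractible, the sheaf there is pulled back from $\Xi$. Since $R\Gamma_c(\mathbb H,\CC)=\CC[-1]$, we get $M^\wedge[v]=\cE(G)$.
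\end{proof}

\subsection{The converse}\label{ss:converse}
In this subsection $V$ is the space of quartic forms on $\CC^{N+1}$. For a complex $P$ on $\PP^N\times T$, define a constructible function on $T\times V$ by
\[
 \widehat\chi_P(t,s)=\chi\big(\{s\neq0\}\times\{t\},P\big).
\]
Here $\chi$ is the Euler characteristic of cohomology with compact supports. It depends only on the Euler characteristics of the stalks.

\begin{lem}\label{lem:euler}
Let $P$ be perverse.
\begin{enumerate}
\item The generic value of $\widehat\chi_P$ is non-zero if and only if the support of $P$ dominates $T$.
\item The jump of $\widehat\chi_P$ on $\ell\times V$ is non-zero if and only if the support of $\phi_{g\pi}P$ dominates $\ell$.
\end{enumerate}
\end{lem}
\begin{proof}
The restriction of $P[-q]$ to a generic fibre is perverse, so (1) follows from Lemma~\ref{lem:positive}. For (2), let $P'$ be the pullback of $P$ to $\{s(x)\neq0\}\subset\PP^N\times T\times V$, extended by zero. Locally on $\PP^N$ we can use $s(x)$ as a coordinate on $V$. Then $P'$ becomes the exterior product of $P$ with a sheaf on $V$, so $\phi_{g\pi}(P')=(\phi_{g\pi}P)'$. Pushing forward to $T\times V$, we see from (F2) that the jump of $\widehat\chi_P$ is, up to sign, the generic value of $\widehat\chi_{\phi_{g\pi}P}$ on $\ell\times V$. Now apply (1) over the smooth part of $\ell$.
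\end{proof}

Given a projective family, form the double cover of $Y\times V$
\[
 \widehat Y=\{y^2=s(x)\}\longrightarrow T\times V,
\]
where $y$ lies in the fibre of $\mathcal O(2)$ at $x$. Using $s(x)$ as a coordinate again, we see that $\widehat Y\to Y$ is a fibre bundle with fibre $\CC^v$. Hence the preimages $\widehat A$ and $\widehat B$ form a transverse arrangement. Taking preimages $S\mapsto\widehat S$ is a bijection of strata that preserves types, order and horizontality.

If $\pi|_S$ has a critical point over $t$, then $\widehat S$ has one over every $(t,s)$. If it has none, then $\{s=0\}$ is transverse to $S_t$ for general $s$, and $\widehat S$ has none over $(t,s)$. So $\widehat S$ is critical over $\ell\times V$ exactly when $S$ is critical over $\ell$.

\begin{thm}\label{thm:converse}
For every projective family, the following are equivalent:
\begin{enumerate}
\item The sequence $(\ell_1,\ldots,\ell_r)$ is admissible.
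\item There are simple loops $\gamma_i$ around $\ell_i\times V$ with $\Var_{\gamma_r}\cdots\Var_{\gamma_1}\neq0$ on $H_n(\widehat Y\setm\widehat A,\widehat B)_{(t,s)}$.
\end{enumerate}
On the part of the complex homology that is odd under $y\mapsto-y$, the variation around $\ell\times V$ has rank
\[
 \sum_S\big|\chi(S_t\setm Q)-\chi(S_{t_c}\setm Q)\big|.
\]
Here $Q$ is a general quartic, and $S$ runs over the strata with $S_0\geq S\geq S_1$ for some horizontal $S_0$ and $S_1$.
\end{thm}
\begin{proof}
Theorem~\ref{thm:hierarchy}, applied to $\widehat Y$, shows that (2) implies (1).

Let $\widetilde Y\subseteq(\CC^{N+1}\setm0)\times T$ be the cone over $Y$. Evaluation of quartics embeds $\Gamma=\widetilde Y/\{\pm1,\pm\mathrm i\}$ into $V^*\times T$. Let $\cN$ be the sign local system of the double cover $\widetilde Y/\{\pm1\}\to\Gamma$. It is non-trivial on the orbits, so $R\varrho_*(\varrho^*P_S\otimes\cN)=0$. The boundary of $\Gamma$ is the zero section, and the restriction of a conic complex to the zero section is its direct image to $T$. Hence $R\iota_*(\varrho^*P_S\otimes\cN)$ vanishes there, and Proposition~\ref{prop:radon} applies with $T_0=T$.

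The variety $\Xi$ is the open set $\{s(x)\neq0\}$ of $Y\times V$, and $p^*\cN$ is the sign local system of $\widehat Y$ over it. Therefore $H(F)$ is the odd part of $H_n(\widehat Y\setm\widehat A,\widehat B)_{(t,s)}\otimes\CC$. The stalk of $\cE P_S$ at $(t,s)$ has Euler characteristic $\pm\widehat\chi_{P_S}(t,s)$. By (F2) and (F3), $\rk_S$ and $\mu_S(\ell\times V)$ are the absolute values of the generic value and of the jump of $\widehat\chi_{P_S}$. By Lemma~\ref{lem:euler}(1), $\rk_S>0$ exactly for horizontal $S$. The rank formula now follows from Lemma~\ref{lem:saturated}(2).

By Lemmas~\ref{lem:saturated}(1) and \ref{lem:euler}(2), it remains to show that the support of $\phi_{g\pi}P_S$ dominates $\ell$ whenever $S$ is critical over $\ell$. Take a critical point of $\pi|_S$ over a generic $t_c\in\ell$. By Sard's theorem, applied to a stratification of $S\cap\pi^{-1}(\ell)$, the image of $\mathrm d(\pi|_S)$ at this point contains the tangent space of $\ell$. It is thus equal to that space, and the point is critical for $g\pi|_S$. If $g\pi$ vanishes identically on $S$, then $\phi_{g\pi}P_S=P_S$. Otherwise, by A'Campo's theorem \cite{ACampo}, the monodromy of the Milnor fibre at any critical point has Lefschetz number zero. So the Milnor fibre has non-zero reduced cohomology, and $\phi_{g\pi}P_S$ has a non-zero stalk over $t_c$.
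\end{proof}

\begin{rem}
If $\pi$ is a submersion, then so is $\widehat Y\to T\times V$ over a Zariski open set that meets every $\ell\times V$. So \eqref{eq:chain} is optimal also within the class of families studied in \cite{BP}.
\end{rem}

\section{Feynman integrals}\label{sec:feynman}

Consider a connected graph with $n+1$ edges and $h\geq1$ loops. Its Symanzik polynomials $\cU$ and $\cF=\cF_0+\cU\sum_em_e^2x_e$ are homogeneous of degrees $h$ and $h+1$, and $\cF_0$ depends only on the external momenta. Let the coefficients of $\cF$ be regular functions on a smooth connected variety $T$. Put
\[
 X=(\PP^n\times T)\setm\{\cU\cF=0\},\qquad B_e=\{x_e=0\},\qquad X^K=X\cap B^K.
\]
In dimension $2\lambda$, the parametric integrand is a rational form times $(\cF^h/\cU^{h+1})^\lambda$. Let $\cL$ be the local system of branches of this function. The relevant homology is $H_\bullet(X_t,B;\cL)$. We make no assumption on the singularities of $\{\cU\cF=0\}$ and use no blowups.

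The polynomial $\cU$ vanishes on $B^K$ unless the edges in $K$ form a forest. For a forest, $X^K$ is the space $X$ of the graph with $K$ contracted. We put
\[
 \chi_K(t)=\chi(X^K_t),\qquad\widehat\chi_K(t,s)=\chi(X^K_t\setm\{s=0\}),
\]
where $s$ is a quartic form. We say that the masses are \emph{independent} if $T=T_0\times\CC^{n+1}$, where the $m_e^2$ are the coordinates of the second factor and $\cF_0$ depends only on $T_0$. The external kinematics $T_0$ may be special, or even a point.

\begin{thm}\label{thm:feynman}
Let $\ell_1,\ldots,\ell_r\subset T$ be irreducible hypersurfaces.
\begin{enumerate}
\item For all $T$ and $\lambda$, every iterated variation $\Var_{\gamma_r}\cdots\Var_{\gamma_1}$ along simple loops $\gamma_i$ around $\ell_i$ vanishes on $H_\bullet(X_t,B;\cL)$, unless there are forests $Z_1\supseteq\cdots\supseteq Z_r$ such that $\widehat\chi_{Z_i}$ has a non-zero jump over $\ell_i$ for each $i$.
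\item Let the masses be independent and $\lambda\notin\QQ$. Then some such iterated variation is non-zero if and only if there are forests
\[
 K_0\supseteq Z_1\supseteq K_1\supseteq\cdots\supseteq Z_r\supseteq K_r
\]
such that each $\chi_{K_i}$ is generically non-zero and each $\chi_{Z_i}$ has a non-zero jump on $\ell_i$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) Let $Y=(\PP^n\setm\{\cU=0\})\times T$ and $F=F(Y;\varnothing,B)$. The strata correspond to the forests, ordered by inclusion. The open immersion $j\colon X\to\PP^n\times T$ is affine, so $G\mapsto G^\flat=j_!(G|_X\otimes\cL)$ is exact on perverse sheaves. The stalks of $R\pi_*F^\flat$ compute $H_\bullet(X_t,B;\cL)$, and $\widehat\chi_{P_K^\flat}=\pm\widehat\chi_K$. Suppose that this function does not jump over $\ell$. By Lemma~\ref{lem:euler}(2), $\phi_{g\pi}P_K^\flat$ then vanishes over a generic point of $\ell$, so $R\pi_*P_K^\flat$ is locally constant there by (F2). The proof of Theorem~\ref{thm:hierarchy} now applies to the subsheaves $F_U^\flat$.

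(2) Take instead $Y=(\PP^n\setm\{\cU=0\})\times T_0$. Let $V^*=\CC^{n+2}$ have coordinates $(y,x_e)$, with dual coordinates $(u,s_e)$ on $V$. Put
\[
 \Gamma=\{\cU(x)\neq0,\ y=\cF_0(x)/\cU(x)\}\subset V^*\times T_0.
\]
This is a cone with $\Gamma/\CC^*=Y$. Let $\cN$ be the local system of $\cU^{-\lambda}$. It is non-trivial on the orbits, because $h\lambda\notin\ZZ$.

Since $\Gamma$ is closed in $\{\cU\neq0\}$, the hypothesis of Proposition~\ref{prop:radon} holds if $1$ is not an eigenvalue of the monodromy on the nearby cycles of $\varrho^*P_K\otimes\cN$ along $\cU$. For $\varrho^*P_K$ the eigenvalues are roots of unity, by the monodromy theorem. Tensoring with $\cN$ multiplies them by $e^{-2\pi\mathrm i\lambda}$, which is not a root of unity. So $\cE$ is exact and saturated. It remains so after restriction to the open set $\{u\neq0\}$, because perverse subsheaves extend from Zariski open sets.

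Identify $\{u\neq0\}$ with $\CC^*\times T$ by $m_e^2=s_e/u$. The equation $uy+\sum_es_ex_e=1$ of $\Xi$ becomes $u\cF=\cU$. Over this open set, therefore, $\Xi=\CC^*\times X$, and $\cU^{-\lambda}$ becomes $u^{h\lambda}(\cF^h/\cU^{h+1})^\lambda$. Hence $\cE(G)$ is the exterior product of a shifted rank one local system on $\CC^*$ with
\[
 \cE'(G)=R\pi_!(G_X\otimes\cL)[n+1],
\]
where $G_X$ is the pullback of $G$ to $X$. Taking this exterior product is t-exact and kills no non-zero complex. So $\cE'$ is an exact and saturated functor to perverse sheaves on $T$. In particular, the homology is concentrated in degree $n$ for generic $t$, and $\Psi^0(\cE'F)=H_n(X_t,B;\cL)$. By (F2) and (F3), $\rk_K$ and $\mu_K(\ell)$ are the absolute values of the generic value and of the jump of $\chi_K$. Lemma~\ref{lem:saturated}(1) completes the proof.
\end{proof}

\begin{rem}
In case (2), Lemma~\ref{lem:saturated}(2) also gives the rank of the variation around $\ell$. It is the sum of the absolute values of the jumps of $\chi_Z$, taken over the forests $Z$ that occur in a chain of length $r=1$. When the sum is one, the variation along a fixed loop is always a multiple of the same cycle. This is the \emph{Lefschetz uniqueness principle} proposed in \cite{Tools}.
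\end{rem}

\begin{thebibliography}{99}
\bibitem{ACampo} N.~A'Campo, \emph{Le nombre de Lefschetz d'une monodromie}, Indag. Math. \textbf{35} (1973), 113--118.
\bibitem{Arnold} V.~I. Arnold, \emph{Critical points of functions on a manifold with boundary, the simple Lie groups $B_k$, $C_k$, $F_4$ and singularities of evolutes}, Russian Math. Surveys \textbf{33} (1978), no.~5, 99--116.
\bibitem{Tools} P.~Bargie{\l}a, G.~Crisanti, C.~Larkin, L.~Lippstreu, A.~J. McLeod, M.~Polackova and L.~Walsh, \emph{New tools in the Landau bootstrap}, arXiv:2607.16034.
\bibitem{Beilinson} A.~Beilinson, \emph{On the derived category of perverse sheaves}, Lecture Notes in Math. \textbf{1289}, Springer, 1987, 27--41.
\bibitem{BBD} A.~Beilinson, J.~Bernstein and P.~Deligne, \emph{Faisceaux pervers}, Ast\'erisque \textbf{100} (1982).
\bibitem{BP} M.~Berghoff and E.~Panzer, \emph{Hierarchies in relative Picard-Lefschetz theory}, J. Geom. Phys. \textbf{216} (2025), 105539. Section numbers refer to arXiv:2212.06661.
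\bibitem{Boyling} J.~B. Boyling, \emph{A homological approach to parametric Feynman integrals}, Nuovo Cimento A \textbf{53} (1968), 351--375.
\bibitem{Brylinski} J.-L. Brylinski, \emph{Transformations canoniques, dualit\'e projective, th\'eorie de Lefschetz, transformations de Fourier et sommes trigonom\'etriques}, Ast\'erisque \textbf{140--141} (1986), 3--134.
\bibitem{CLMP} G.~Crisanti, L.~Lippstreu, A.~J. McLeod and M.~Polackova, \emph{DiscKosky: Efficient genealogical constraints from sector-by-sector critical point counting}, arXiv:2610.40772.
\bibitem{Dimca} A.~Dimca, \emph{Sheaves in Topology}, Springer, 2004.
\bibitem{FFLP} D.~Fotiadi, M.~Froissart, J.~Lascoux and F.~Pham, \emph{Applications of an isotopy theorem}, Topology \textbf{4} (1965), 159--191.
\bibitem{HLMP} H.~S. Hannesdottir, L.~Lippstreu, A.~J. McLeod and M.~Polackova, \emph{Minimal cuts and genealogical constraints on Feynman integrals}, arXiv:2406.05943.
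\bibitem{KS} M.~Kashiwara and P.~Schapira, \emph{Sheaves on Manifolds}, Springer, 1990.
\bibitem{Katz} N.~M. Katz, \emph{Moments, Monodromy, and Perversity}, Ann. of Math. Studies \textbf{159}, Princeton University Press, 2005.
\bibitem{LOP} P.~V. Landshoff, D.~I. Olive and J.~C. Polkinghorne, \emph{The hierarchical principle in perturbation theory}, Nuovo Cimento A \textbf{43} (1966), 444.
\bibitem{MH} S.-J. Matsubara-Heo, \emph{Hypergeometric discriminants}, arXiv:2505.13163.
\bibitem{Nori} M.~V. Nori, \emph{Constructible sheaves}, in: Algebra, Arithmetic and Geometry (Mumbai, 2000), Tata Inst. Fund. Res., 2002, 471--491.
\bibitem{Pham} F.~Pham, \emph{Singularities of Integrals}, Springer, 2011.
\end{thebibliography}

\appendix

\section{The complement of a general quartic}

\begin{lem}\label{lem:positive}
Let $G\neq0$ be a perverse sheaf on $\PP^N$, and let $Q$ be a general quartic hypersurface. Then $\chi(\PP^N\setm Q,G)>0$.
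\end{lem}
\begin{proof}
Take a general linear subspace $\Lambda_k$ of codimension $k$ and general hyperplanes $E,E'$. Put
\[
 e_k=(-1)^k\chi\big(\Lambda_k\setm(E\cup E'),G\big).
\]
The restriction of $G[-k]$ to $\Lambda_k\setm(E\cup E')$ is perverse. Extend it by zero across $E$ and by derived direct image across $E'$. By transversality the two extensions commute, so by (F4) the result has cohomology in degree zero only; this is Beilinson's argument \cite{Beilinson}. Its Euler characteristic is $e_k$, whence $e_k\geq0$. If $k$ is the dimension of the support of $G$, we get a non-zero sheaf with finite support, and $e_k>0$. It therefore suffices to prove
\begin{equation}\label{eq:quartic}
 \chi(\PP^N\setm Q,G)=\sum_{k\geq0}\frac{3^{k+1}+(-1)^k}{4}\,e_k=e_0+2e_1+7e_2+\cdots.
\end{equation}

Both sides are linear in the constructible function $x\mapsto\chi(G_x)$. By resolution of singularities and induction on the dimension, such functions are spanned by those of the complexes $Rf_*\CC_Z$, with $Z$ smooth projective and $f\colon Z\to\PP^N$. For such a complex, let $\eta$ be the pullback to $Z$ of the hyperplane class, and put $w=-\eta/(1+\eta)$. Bertini's theorem, adjunction and the Gauss-Bonnet formula give
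\[
 \chi\big(Z\setm f^{-1}Q\big)=\int_Z\frac{c(TZ)}{1+4\eta},\qquad
 e_k=\int_Z\frac{w^k\,c(TZ)}{(1+\eta)^2}.
\]
Now $(1+w)(1-3w)=(1+4\eta)/(1+\eta)^2$. Expanding the reciprocal of the left side in powers of $w$ yields \eqref{eq:quartic}.
\end{proof}

\end{document}
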